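\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[top=3cm, bottom=2.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bt}{\bm{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Approximation for all weights]{Equidistribution and Diophantine approximation for all weights simultaneously}
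\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weighted theorems of Khintchine and Schmidt when the weights are allowed to depend on the matrix being approximated.
First, for a number field $K$, we show that Schmidt's counting theorem and the spiraling of approximates hold almost surely for all weights at once if and only if $K$ is $\Q$ or imaginary quadratic.
For the other fields we compute the Hausdorff dimension of the exceptional weights.
These results come from a sharp equidistribution theorem for unbounded functions, valid along all rays of a cone in the diagonal group simultaneously.
Next, we find the threshold in Khintchine's theorem for all weights, including the constant: for real $m\times n$ matrices with $d=m+n\ge3$ it is $(d-2)\zeta(d)2^{1-d}/(q\log q)$.
Finally, we show that in higher rank almost every matrix is badly approximable once the weights may oscillate, however slightly.
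\end{abstract}

\maketitle

\section{Introduction}

The metric theory of weighted Diophantine approximation describes a typical vector after the weights have been fixed.
In this paper we choose the vector first and the weights afterwards.
The simplest case already shows what is at stake.
Write $\langle x\rangle$ for the distance from $x\in\R$ to $\Z$, let $0<a<1$ and $c>0$, and consider the inequalities
\begin{equation}\label{eqintro}
\langle q\theta_1\rangle<(c/q)^{a},\qquad \langle q\theta_2\rangle<(c/q)^{1-a}.
\end{equation}
By Minkowski's theorem they have infinitely many solutions $q\in\Z_+$ for every $(\theta_1,\theta_2)$ when $c>1$.
W.~M.~Schmidt counted the solutions.

\begin{theorem}[\cite{schmidt}]
Fix $a$ and $c$. For almost every $(\theta_1,\theta_2)\in\R^2$, the number of solutions $q\le Q$ of~\eqref{eqintro} is asymptotic to $4c\log Q$.
\end{theorem}

Athreya, Ghosh and Tseng~\cite{agt} began the study of the directions, or `spiraling', of such solutions.
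Kleinbock, Shi and Weiss~\cite{ksw} treated weights by proving equidistribution of diagonal orbits with respect to unbounded functions.
Alam and Ghosh~\cite{ag} extended counting, spiraling and equidistribution to arbitrary lattices and number fields.
In all these theorems the exceptional null set depends on the weights, of which there are uncountably many.

Some central problems of the subject, such as Littlewood's conjecture and Schmidt's conjecture~\cite{bpv}, concern the behaviour of one vector under different weights.
It is therefore natural to ask how a typical vector behaves under all of them.
For pairs, our results give the following answer.

\begin{theorem}\label{thmpairs}
Almost every $(\theta_1,\theta_2)\in\R^2$ has the following properties.
\begin{enumerate}
\item For every $a\in(0,1)$ and every $c>0$, the number of solutions $q\le Q$ of~\eqref{eqintro} is asymptotic to $4c\log Q$.
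\item One has
\[
\sup_{0<a<1}\ \liminf_{q\to\infty}\ q\log q\cdot\max\left\{\langle q\theta_1\rangle^{1/a},\langle q\theta_2\rangle^{1/(1-a)}\right\}=\frac{\zeta(3)}{4}.
\]
\item There are $c>0$ and decreasing functions $\psi_i(q)=q^{-1/2+o(1)}$ with $\psi_1(q)\psi_2(q)=c/q$ such that the system $\langle q\theta_i\rangle<\psi_i(q)$, $i=1,2$, has only finitely many solutions.
\end{enumerate}
\end{theorem}

For a fixed $a$, the lower limit in (2) vanishes almost everywhere by Khintchine's theorem.
We prove all three statements for systems of linear forms and arbitrary lattices.
We prove (3) over every number field, and we show that (1) extends to a number field exactly when its group of units is finite.
The precise statements follow.

\section{Main results}

We work in the setting of~\cite{ag}.
Let $K$ be a number field of degree $k$ with ring of integers $\mathcal O$.
Let $S$ be its set of Archimedean places, and put $s=\#S$, $k_v=[K_v:\R]$ and $K_S=\prod_{v\in S}K_v$.
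Each $K_v$ carries the usual absolute value.
Let $m,n\ge1$, $d=m+n$, and
\[
G=\mathrm{SL}_d(K_S),\qquad X=G/\mathrm{SL}_d(\mathcal O),\qquad M=\mathrm M_{m\times n}(K_S).
\]
We view points of $X$ as lattices $g\mathcal O^d$ in $K_S^d=K_S^m\times K_S^n$.
The volume $|\cdot|$ on $K_S^d$ is normalized so that these lattices have covolume one.
Let $\mu$ be the invariant probability measure on $X$ and $\nu$ Lebesgue measure on $M$.
For $\Delta\in X$ and $\vt\in M$ put
\[
u(\vt)=\begin{pmatrix}1_m&\vt\\0&1_n\end{pmatrix},\qquad \Delta_\vt=u(\vt)\Delta .
\]
When $\Delta=\mathcal O^d$, the points of $\Delta_\vt$ are $(x,y)=(\vt q-p,q)$ with $p\in\mathcal O^m$ and $q\in\mathcal O^n$.

Let $\fa$ be the space of real arrays $\bt=(t_{i,v})_{1\le i\le d,\,v\in S}$ with $\sum_it_{i,v}=0$ for each $v$.
This is the condition for $g_{\bt}=(\operatorname{diag}(e^{t_{1,v}},\dots,e^{t_{d,v}}))_{v\in S}$ to lie in $G$.
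The dimension of $\fa$ is the real rank of $G$,
\[
r=(d-1)s .
\]
Put $\|\bt\|=2(\sum t_{i,v}^2)^{1/2}$ and $\omega(\bt)=\sum_v\sum_{i\le m}k_vt_{i,v}$.
The set of \emph{weights} is
\[
W=\{w\in\fa:\ \omega(w)=1,\ w_{i,v}>0\text{ for }i\le m,\ w_{i,v}<0\text{ for }i>m\},
\]
a bounded, relatively open convex set of dimension $r-1$.

A \emph{moving weight} is a measurable map $w$ from $[0,\infty)$ to a compact subset of $W$.
We put $w(\tau)=w(0)$ for $\tau<0$, and call $\gamma(\tau)=\gamma_w(\tau)=\int_0^\tau w$ the \emph{path} of $w$.
We say that $w$ is \emph{slowly varying} if
\[
\sup_{0\le h\le1}\|w(\tau+h)-w(\tau)\|\to0\quad\text{as }\tau\to\infty .
\]
Elements of $W$ are regarded as constant moving weights.
For $x\in K_S^m$ and $y\in K_S^n$ define
\begin{align*}
\|x\|_w&=\inf\{e^{-\tau}:\ |x_{i,v}|\le e^{-\gamma_{i,v}(\tau)}\text{ for all }i,v\},\\
\|y\|_w&=\inf\{e^{\tau}:\ |y_{j,v}|\le e^{-\gamma_{m+j,v}(\tau)}\text{ for all }j,v\}.
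\end{align*}
For constant $w$ these are the usual quasi-norms $\max|x_{i,v}|^{1/w_{i,v}}$ and $\max|y_{j,v}|^{1/|w_{m+j,v}|}$.
Throughout, $\dim$ denotes Hausdorff dimension.

\subsection{Equidistribution for all weights}

For $\Lambda\in X$ let $\alpha(\Lambda)\ge1$ be the maximum of the inverse Euclidean covolumes of the subgroups of $\Lambda$, the trivial subgroup having covolume one.
For $0\le p<d$ let $C_\alpha^p(X)$ consist of the Borel functions $\varphi$ which are continuous $\mu$-almost everywhere and satisfy $|\varphi|\ll\alpha^p$.
The space $C^1_\alpha(X)$ is the space $C_\alpha(X)$ of~\cite{ksw,ag}.
We say that $\Lambda$ is \emph{$(w,p)$-generic} if
\[
\lim_{T\to\infty}\frac1T\int_0^T\varphi(g_{\gamma_w(\tau)}\Lambda)\dd\tau=\int_X\varphi\dd\mu\qquad\text{for all }\varphi\in C^p_\alpha(X).
\]

\begin{theorem}\label{thmequi}
Let $\Delta\in X$. For almost every $\vt\in M$, the lattice $\Delta_\vt$ is $(w,p)$-generic for every slowly varying moving weight $w$ and every $0\le p<d/r$.
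\end{theorem}

The range of $p$ is best possible, already for constant weights.

\begin{theorem}\label{thmexc}
Let $r\ge2$, $d/r\le p<d$ and $\Delta\in X$. For almost every $\vt\in M$, the set of $w\in W$ for which $\Delta_\vt$ is not $(w,p)$-generic is residual in $W$ and has dimension $r-d/p$.
\end{theorem}

For one weight fixed in advance and $p=1$, genericity was proved in~\cite{ksw} for $\Delta=\Z^d$ and in~\cite{ag} in general.
The threshold $d/r$ has a probabilistic counterpart.
For independent random variables on $\Z^r$, sums along all paths grow linearly under a moment condition of order just above $r$~\cite{cggk}, and $\alpha^p$ has a moment of order above $r$ exactly when $p<d/r$.

\subsection{Schmidt's theorem and spiraling for all weights}

For a moving weight $w$ and $T,c>0$, let
\[
E^w_{T,c}=\{(x,y):\ \|x\|_w\|y\|_w<c,\ 1\le\|y\|_w<e^T\},\qquad N^w_{T,c}(\Lambda)=\#(\Lambda\cap E^w_{T,c}).
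\]
The volume of a ball for either quasi-norm is proportional to its radius.
Hence $|E^w_{T,c}|=V_dcT$, where $V_d$ is the volume of the unit polydisc in $K_S^d$.
For $K=\Q$ we have $V_d=2^d$.

For constant $w$, define the \emph{direction} of a non-zero $x\in K_S^m$ or $y\in K_S^n$ as the point where its orbit under $\{g_{\tau w}\}$ meets the Euclidean unit sphere.
Let $\mathcal A$ and $\mathcal B$ be Borel subsets of the two spheres with null boundaries.
Denote by $E^w_{T,c}(\mathcal A,\mathcal B)$ the part of $E^w_{T,c}$ where $x$ has direction in $\mathcal A$ and $y$ has direction in $\mathcal B$.
The counting and spiraling formulas are
\begin{gather}
N^w_{T,c}(\Delta_\vt)\sim|E^w_{T,c}|,\label{eqcount}\\
\#\big(\Delta_\vt\cap E^w_{T,c}(\mathcal A,\mathcal B)\big)=|E^w_{T,c}(\mathcal A,\mathcal B)|+o(T),\label{eqspiral}
\end{gather}
as $T\to\infty$.

\begin{theorem}[Schmidt's theorem for all weights]\label{thmschmidt}
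Let $\Delta\in X$. The following holds for almost every $\vt\in M$.
\begin{enumerate}
\item If $K$ is $\Q$ or imaginary quadratic, then~\eqref{eqcount} holds for all slowly varying moving weights $w$ and all $c$, and~\eqref{eqspiral} holds for all $w\in W$ and all $c,\mathcal A,\mathcal B$.
\item For any other $K$, the set of $w\in W$ for which~\eqref{eqcount} or~\eqref{eqspiral} fails for some $c,\mathcal A,\mathcal B$ has dimension
\[
(d-1)(s-1)-1 .
\]
It contains a residual subset of $W$, of the same dimension, on which
\[
\limsup_{T\to\infty} N^w_{T,c}(\Delta_\vt)/T=\infty\qquad\text{for every }c>0.
\]
\end{enumerate}
\end{theorem}

For a fixed weight the theorems of~\cite{ag} have the same form over all number fields, so this dependence on the unit group is not visible there.

\subsection{Khintchine's theorem for all weights}

Let $K=\Q$, so that $W$ has dimension $d-2$. Put
\[
\cL_w(\Lambda)=\liminf_{\substack{(x,y)\in\Lambda\\ \|y\|_w\to\infty}}\|x\|_w\|y\|_w\log\|y\|_w .
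\]

\begin{theorem}[Khintchine's theorem for all weights]\label{thmkh}
Let $K=\Q$, $d\ge3$, $\Delta\in X$ and $c_d=(d-2)\zeta(d)/2^{d-1}$. For almost every $\vt\in M$,
\[
\sup_{w\in W}\cL_w(\Delta_\vt)=c_d,
\]
and for every $0<c<c_d$,
\[
\dim\{w\in W:\ \cL_w(\Delta_\vt)\ge c\}=d-2-\frac{2^{d-1}c}{\zeta(d)} .
\]
\end{theorem}

In particular the union, over all weights, of the sets of weighted badly approximable matrices is null.
Gallagher's theorem~\cite{gallagher} and its dynamical versions~\cite{km99} allow a new weight for each solution.
Here every single weight has to receive infinitely many solutions.
A solution with $\log\|y\|_w\approx T$ serves a set of weights of diameter about $1/T$, and the question is whether these sets cover $W$.
Theorem~\ref{thmkh} is thus an arithmetic analogue of the results on Dvoretzky's random covering problem~\cite{dvoretzky,kahane}.
For the lower bound we use a recursion with a time lag, in the manner of Peres and Schlag~\cite{ps}, and Hawkes's method of intersecting with an independent random set~\cite{hawkes}.

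\subsection{Bounded orbits for oscillating weights}

By Theorem~\ref{thmequi}, almost surely every smooth moving weight with $w'(\tau)\to0$ gives an equidistributed orbit.
If $w'$ is only required to be small, the orbit can be bounded.

\begin{theorem}\label{thmbdd}
Let $r\ge2$ and $\eps>0$. There is $R=R(K,m,n,\eps)$ such that the following holds for every $\Delta\in X$ and almost every $\vt\in M$.
For each $w_0\in W$ at distance more than $\eps$ from the boundary of $W$, there is a smooth moving weight $w$ with
\[
\|w(\tau)-w_0\|+\|w'(\tau)\|\le\eps\ \text{ for all }\tau,\qquad \|\gamma_w(\tau)-\tau w_0\|\ll e^{(\log\log\tau)^2}\ \text{ for large }\tau,
\]
and $\limsup_{\tau\to\infty}\alpha(g_{\gamma_w(\tau)}\Delta_\vt)\le R$.
In particular $\vt$ is badly approximable for $w$, in the sense that $\liminf\|x\|_w\|y\|_w>0$ as $\|y\|_w\to\infty$ with $(x,y)\in\Delta_\vt$.
\end{theorem}

Bounded trajectories along a prescribed quasi-ray, and the corresponding approximation with weight functions, were recently studied by Kleinbock and Neckrasov~\cite{kn}.
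Here the path depends on the point, and the set of points has full measure.
The theorem is a form of Lipschitz percolation~\cite{ddghs} in a generic flat; generic flats were used for a different purpose by Leuzinger and Young~\cite{ly}.
Its proof, and that of Theorem~\ref{thmequi}, divide the bad part of the flat into well separated `islands'.
This device goes back to G\'acs; see~\cite{drs}.

Theorem~\ref{thmpairs} follows from Theorems~\ref{thmschmidt}--\ref{thmbdd} with $K=\Q$, $m=2$, $n=1$ and $\Delta=\Z^3$.
For part (3) take $\psi_i(q)=\exp(-\gamma_i(\log(q/c)))$.

\section{Proof of Theorem~\ref{thmequi}}

Fix $\Delta\in X$, a cube $\Omega\subseteq M$ and a compact convex set $W_0\subseteq W$.
Let $\PP$ be normalized Lebesgue measure on $\Omega$.
Countably many choices of $\Omega$ and $W_0$ suffice for all our theorems.
Implied constants may depend on $K,m,n$ and on the data which have been fixed.

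Let $B(\eps)\subseteq G$ be the open $\eps$-ball about the identity, for the right invariant metric given by the Hilbert--Schmidt norm.
Then $B(\eps)B(\eps')\subseteq B(\eps+\eps')$, and
\begin{equation}\label{eqconj}
\begin{gathered}
g_{\bt}B(\eps)g_{-\bt}\subseteq B(e^{\|\bt\|}\eps),\\
\alpha(g\Lambda)\le e^{O(\eps)}\alpha(\Lambda)\ \text{ for }g\in B(\eps),\qquad\alpha(g_{\bt}\Lambda)\le e^{O(\|\bt\|)}\alpha(\Lambda).
\end{gathered}
\end{equation}
For $E\subseteq X$ and $L\ge1$ we write
\[
E[L]=B(e^{-L})E .
\]
Since $W$ is bounded and $\omega(\gamma(\tau))=\tau$, every path satisfies
\begin{equation}\label{eqbilip}
\|\gamma(\tau)-\gamma(\tau')\|\asymp|\tau-\tau'|,
\end{equation}
with constants depending only on $K,m,n$.

\subsection{Measure estimates and mixing}

The first lemma is standard.

\begin{lemma}\label{lemtail}
For $R\ge1$ we have $\mu\{\alpha\ge R\}\asymp R^{-d}$. For each bounded neighbourhood $U$ of $0$ in $K_S^d$ we have $\#(\Lambda\cap U)\asymp_U\alpha(\Lambda)$.
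\end{lemma}

\begin{proof}
By Minkowski's second theorem, both $\#(\Lambda\cap U)$ and $\alpha(\Lambda)$ are comparable to $\prod_i\max(1,\lambda_i^{-1})$, where the $\lambda_i$ are the successive minima of $\Lambda$.

For the first claim we use reduction theory~\cite{borel}: $X$ is covered, with bounded multiplicity, by finitely many rational translates of a Siegel set.
Let $\operatorname{diag}(u_1,\dots,u_d)$, with $0<u_i\ll u_{i+1}$, be the component in the $\Q$-split torus, and put $x_j=-k\log(u_1\cdots u_j)$.
On each translate $\log\alpha=\max_jx_j+O(1)$, and the Haar density is $\exp(-2\sum_jx_j)$.
The variables $y_i=2x_i-x_{i-1}-x_{i+1}$, $0<i<d$, range over half-lines, and
\[
2\sum_jx_j=\sum_ii(d-i)y_i,\qquad x_j=\sum_i\frac{\min(i,j)(d-\max(i,j))}{d}\,y_i .
\]
So, up to a constant, $x_j$ is a sum of independent exponential variables.
The one with $i=j$ has rate $d$, and the others have larger rates.
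Thus $\{x_j\ge\log R\}$ has measure $\asymp R^{-d}$.
\end{proof}

We next quote the dynamical input.
Let $\inj(\Lambda)$ be the injectivity radius at $\Lambda$.
Let $w_*$ be the weight with entries $1/(mk)$ and $-1/(nk)$; the expanding horospherical subgroup of $g_{w_*}$ is $u(M)$.
We write $\cS$ for Sobolev norms of sufficiently high fixed order.
We only use that $\cS(\varphi)\le e^{O(L)}$ when $\varphi$ is supported in $\{\alpha\le e^{O(L)}\}$ and its derivatives up to that order are bounded by $e^{O(L)}$.

\begin{theorem}\label{thminput}
Each of the following holds for some $\delta>0$.
\begin{enumerate}
\item[(a)] {\rm(\cite[(1.2)]{beg})} If $Y\subseteq X$ is invariant under the standard maximal compact subgroup of $G$, then $|\mu(Y\cap g_{\bt}Y)-\mu(Y)^2|\ll e^{-\delta\|\bt\|}\mu(Y)$.
\item[(b)] {\rm(\cite[Theorem 1.1]{beg})} Fix $h\ge2$. For $\varphi_i\in C_c^\infty(X)$ and $\bt_i\in\fa$,
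\[
\int_X\prod_{i=1}^h\varphi_i(g_{\bt_i}\Lambda)\dd\mu=\prod_{i=1}^h\int_X\varphi_i\dd\mu+O\Big(e^{-\delta\min_{i\ne j}\|\bt_i-\bt_j\|}\prod_{i=1}^h\cS(\varphi_i)\Big).
\]
\item[(c)] {\rm(\cite[Theorem 2.5 and \S7]{kmi})} Fix $w\in W$, and assume that $w=w_*$ or $K=\Q$. There is $C$ such that for $\Lambda\in X$, $\tau\ge C(1+|\log\inj\Lambda|)$, $\varphi\in C_c^\infty(X)$, and smooth $f$ supported in a fixed bounded subset of $M$,
\[
\int_Mf(\vt)\varphi(g_{\tau w}u(\vt)\Lambda)\dd\nu=\int_Mf\dd\nu\int_X\varphi\dd\mu+O\big(e^{-\delta\tau}\cS(f)\cS(\varphi)\big).
\]
\item[(d)] {\rm(\cite[Theorems 1.2 and 1.3]{shi})} For $\bt\in\R_{\ge0}W$ and $\eps>0$, we have $\PP(\inj(g_{\bt}\Delta_\vt)<\eps)\ll\eps^\delta$. Here $\delta$ does not depend on $\Delta$ or $\Omega$.
\end{enumerate}
\end{theorem}

Parts (a) and (b), and the exponential mixing needed for (c), hold because the lattice $\mathrm{SL}_d(\mathcal O)$ is irreducible, so that the action has a strong spectral gap.
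We restate these facts for sets.

\begin{lemma}\label{lemsets}
Let $L\ge1$, and let $E,E_1,\dots,E_h\subseteq X$ be Borel sets.
\begin{enumerate}
\item There is $A_h$ such that if $\|\bt_i-\bt_j\|\ge A_hL$ for all $i\ne j$, then
\[
\mu\Big(\bigcap_{i=1}^h g_{-\bt_i}E_i\Big)\le\prod_{i=1}^h\mu(E_i[L])+O_h(e^{-L}).
\]
\item There is $A'=A'(K,m,n,W_0)$ such that if $\bt$ is within distance $r$ of $\R_{\ge0}W_0$ and $\|\bt\|\ge A'L$, then
\[
\PP(g_{\bt}\Delta_\vt\in E)\le\mu(E[L])+O(e^{-L}).
\]
\end{enumerate}
The constants do not depend on $L$ or on the sets.
\end{lemma}

\begin{proof}
Convolution with a bump function gives $\varphi_E\in C_c^\infty(X)$ with
\[
\one_{E\cap\{\alpha\le e^L\}}\le\varphi_E\le\one_{E[L]},\qquad\cS(\varphi_E)\le e^{O(L)}.
\]
Part (1) now follows from Lemma~\ref{lemtail} and Theorem~\ref{thminput}(b).

For (2) we follow Kleinbock and Margulis~\cite{km12}.
We may assume that $\|\bt\|$ is large.
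Write $\bt=\bt'+\tau w_*$, where $\tau$ is a small fixed multiple of $\|\bt\|$.
Then $\bt'$ lies in the cone over a fixed compact subset of $W$, and conjugation by $g_{-\bt'}$ contracts $u(M)$ exponentially in $\|\bt\|$.
Let $f$ be smooth and supported near $\Omega$, and let $\chi\in C_c^\infty(M)$ be a fixed probability density.
Replace $u(\vt)$ by $g_{-\bt'}u(\vt')g_{\bt'}u(\vt)$ and average over $\vt'$.
This shows that $\int f(\vt)\varphi(g_{\bt}\Delta_\vt)\dd\nu$ equals
\[
\int_M f(\vt)\int_M\chi(\vt')\,\varphi\big(g_{\tau w_*}u(\vt')g_{\bt'}\Delta_\vt\big)\dd\nu(\vt')\dd\nu(\vt)+O\big(e^{-\delta\|\bt\|}\cS(f)\cS(\varphi)\big).
\]
By (d), part (c) applies to the inner integral for all $\vt$ outside a set of exponentially small measure.
So the expression is $\int f\dd\nu\int\varphi\dd\mu$ plus an error of the same shape, with $\delta$ depending only on $K,m,n,W_0$.
Take $f\ge\one_\Omega/\nu(\Omega)$ with integral $1+O(e^{-L})$ and $\cS(f)\ll e^{O(L)}$, and use $\one_E\le\varphi_E+1-\varphi_X$.
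\end{proof}

Part (2) will be applied to sets $E$ that depend on a piece of the diagonal orbit of size up to a small multiple of $\|\bt\|$.
For a related passage from one weight to a cone of weights, see~\cite{agor}.

\subsection{Islands}\label{ssislands}

Let $V\subseteq\fa$ be a subspace of dimension $\rho\ge1$; we will need $V=\fa$ and $V=\R w$.
Choose an orthonormal basis of $V$ and call its integer combinations \emph{sites}.
Every point of $V$ is within distance $r$ of a site.
The path of a moving weight with values in $W_0\cap V$ is called \emph{admissible}.
All constants below are uniform in $V$.

Given a Borel set $E\subseteq X$ and $L\ge4$, put $L_j=L^{j+1}(j!)^2$, $E_0=E$ and
\[
E_{j+1}=\bigcup_{\bt}\,(E_j\cap g_{-\bt}E_j),
\]
where the union is over the sites with $3A_2L_j\le\|\bt\|\le L_{j+1}$.
For a given lattice $\Lambda$, a site $\bt$ has \emph{level $j$} if $g_{\bt}\Lambda\in E_j\smallsetminus E_{j+1}$.
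The distance between two sites of level $j$ is either less than $3A_2L_j$ or more than $L_{j+1}$.
So, for large $L$, the sites of level $j$ split into \emph{islands} of diameter less than $3A_2L_j$, at mutual distances greater than $L_{j+1}$.
Note that
\begin{equation}\label{eqsum}
\sum_{j\ge0}L_j/L_{j+1}\le2/L .
\end{equation}

\begin{lemma}\label{lemlevels}
There is $L_*=L_*(K,m,n)$ such that if $L\ge L_*$ and $\mu(E[2L])\le L^{-4r-5}$, then $\mu(E_j[2L_j])\le L^{-2^j}$ for all $j$.
\end{lemma}

\begin{proof}
Put $p_j=\mu(E_j[2L_j])$ and $E_j'=E_j[L_{j+1}]$.
By~\eqref{eqconj}, the set $E_{j+1}[2L_{j+1}]$ lies in the union of the sets $E_j'\cap g_{-\bt}E_j'$ over the same sites $\bt$.
Also $E_j'[3L_j]\subseteq E_j[2L_j]$.
Lemma~\ref{lemsets}(1) therefore gives
\[
p_{j+1}\le CL_{j+1}^r(p_j^2+e^{-3L_j}).
\]
We claim that $p_j\le L^{-2^j}L_{j+1}^{-2r-2}$.
For $j=0$ this is the hypothesis.
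If $L$ is large, then $e^{-3L_j}\le L^{-2^{j+1}}L_{j+1}^{-4r-4}$ for all $j$.
So the claim for $j$ implies $p_{j+1}\le2CL^{-2^{j+1}}L_{j+1}^{-3r-4}$.
Since $L_{j+2}\le4L_{j+1}^{3/2}$, the claim for $j+1$ follows when $L$ is large.
\end{proof}

\begin{proposition}\label{proptime}
Fix $N\ge1$ and $\eps>0$. There is $N_1$ with the following property.
Suppose that $L_*\le L\le T^{1-\eps}$ and $\mu(E[2L])\le L^{-N_1}$.
Then, with probability $1-O(T^{-N})$, every admissible path spends time $O(T/L)$ during $[T,2T]$ within distance $r$ of the sites $\bt$ with $g_{\bt}\Delta_\vt\in E$.
The constants do not depend on $E$ or $L$.
\end{proposition}

\begin{proof}
We may assume that $T$ is large.
Call a site \emph{relevant} if it is within distance $r$ of $[T,2T]\cdot(W_0\cap V)$.
By convexity of $W_0$ only these sites matter, and there are $O(T^\rho)$ of them.
Put $N'=N+r$.
Choose $\sigma\in(0,1)$ such that $x\log_2(4N'/x)\le1/4$ for $0<x\le\sigma$, and let $N_1=\max(4r+5,N'/\sigma)$.

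If $L>T^\sigma$, Lemma~\ref{lemsets}(2) gives $\PP(g_{\bt}\Delta_\vt\in E)\ll T^{-N'}$ for each relevant site.
So, with the required probability, no relevant site has this property.

If $L\le T^\sigma$, let $j$ be minimal with $L^{2^j}\ge T^{N'}$.
Then $L^{j+1}\le T^{1/4}$ by the choice of $\sigma$, and $j\ll\log\log T$.
Hence $L_j\le T^{1/2}$.
By Lemmas~\ref{lemsets}(2) and~\ref{lemlevels}, with probability $1-O(T^{-N})$ no relevant site has $g_{\bt}\Delta_\vt\in E_j$.
Then only islands of level $i<j$ have to be considered.
By~\eqref{eqbilip}, a path spends time $O(L_i)$ near one such island, and its visits to different ones are $\gg L_{i+1}$ apart.
By~\eqref{eqsum}, the total time is $\ll\sum_{i<j}L_iT/L_{i+1}\ll T/L$.
\end{proof}

\begin{proposition}\label{propmoment}
Fix $0<p<d/\rho$ and $\eps>0$. There is $C$ such that, with probability $1-O(T^{\rho-d/p+\eps})$, every admissible path satisfies
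\[
\int_T^{2T}\alpha(g_{\gamma(\tau)}\Delta_\vt)^p\dd\tau\le CT .
\]
\end{proposition}

\begin{proof}
Choose $p<\beta<\beta'<d/\rho$ with $d/\beta'>d/p-\eps$.
By Lemma~\ref{lemtail} and Lemma~\ref{lemsets}(2) with $L=\sqrt T$, the probability that $\alpha(g_{\bt}\Delta_\vt)\ge T^{1/\beta'}$ at some relevant site is $O(T^{\rho-d/\beta'})$.
We discard this event.

Let $R$ be a power of $2$ with $R_0\le R\le T^{1/\beta'}$, and put $L=R^\beta\le T^{\beta/\beta'}$.
Let $E$ be the set of $\Lambda$ for which there are $h$ sites $\bt_i$ of norm at most $L$, at mutual distances at least $(\log R)^2$, with $\alpha(g_{\bt_i}\Lambda)\ge R$.
On $E[2L]$ the same holds with $\alpha(g_{\bt_i}\Lambda)\ge R/2$.
Lemma~\ref{lemsets}(1), with parameter $(\log R)^2/A_h$, gives
\[
\mu(E[2L])\ll_hL^{\rho h}R^{-dh}=R^{-(d-\rho\beta)h}.
\]
If $h$ and then $R_0$ are chosen large, Proposition~\ref{proptime} applies with $N=d/p+1$.
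We may thus assume that its conclusion holds for all the $O(\log T)$ values of $R$.

Given an admissible path, let $\bt(\tau)$ be a site nearest to $\gamma(\tau)$.
Divide $[T,2T]$ into intervals of length $\asymp L$, on each of which $\bt(\tau)$ varies by at most $L$.
The intervals on which $g_{\bt(\tau)}\Delta_\vt\in E$ throughout have total length $O(T/L)$.
On any other interval, the sites $\bt(\tau)$ with $\alpha(g_{\bt(\tau)}\Delta_\vt)\ge R$ are covered by $h$ balls of radius $(\log R)^2$.
Hence the total time during which $\alpha(g_{\bt(\tau)}\Delta_\vt)\ge R$ is $O(TR^{-\beta}(\log R)^2)$.
The proposition follows from~\eqref{eqconj}, because $\sum_RR^{p-\beta}(\log R)^2$ converges.
\end{proof}

\subsection{Completion of the proof}

Take $V=\fa$.
We prove a slightly stronger statement.
For almost every $\vt$, for all slowly varying $w$ with values in $W_0$, all continuous $\chi:W_0\to[0,1]$, and all $\varphi\in C_\alpha^p(X)$ with $p<d/r$,
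\begin{equation}\label{eqjoint}
\frac1T\int_0^T\chi(w(\tau))\,\varphi^\circ(g_{\gamma_w(\tau)}\Delta_\vt)\dd\tau\to0,\qquad\text{where }\varphi^\circ=\varphi-\int_X\varphi\dd\mu .
\end{equation}

First fix a real $\varphi\in C_c^\infty(X)$ and $\eta>0$.
For a large integer $J$ put $L=J^4$ and
\[
\Phi_{w'}(\Lambda)=\frac1{J^2}\int_0^{J^2}\varphi^\circ(g_{\sigma w'}\Lambda)\dd\sigma\qquad(w'\in W_0).
\]
This is an average of means of $\varphi^\circ$ over arithmetic progressions with $J$ terms and difference $J$.
Expand the $2h$-th power of such a mean and apply Theorem~\ref{thminput}(b).
A term in which some index occurs only once has integral $O(e^{-\delta J})$, and there are $O(J^h)$ other terms.
By Jensen's inequality, $\int\Phi_{w'}^{2h}\dd\mu\ll_{h,\varphi}J^{-h}$.

Let $E$ be the set of $\Lambda$ such that $|\Phi_{w'}(g_{\bt'}\Lambda)|>\eta$ for some $w'\in W_0$ and $\|\bt'\|\le r$.
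On $E[2L]$ the same inequality holds with $\eta/2$, for a pair $(w',\bt')$ from a fixed $1/L$-net.
So $\mu(E[2L])\ll L^{2r}J^{-h}$.
For $h$ and $J$ large, Proposition~\ref{proptime} applies with $N=1$.
We use it with the Borel--Cantelli lemma along powers of $2$.
It follows that almost surely, for every admissible path, the set of $\tau$ with $\sup_{w'}|\Phi_{w'}(g_{\gamma(\tau)}\Delta_\vt)|>\eta$ has upper density $O(1/L)$.

If $w$ is slowly varying, then $\gamma(\tau+\sigma)-\gamma(\tau)-\sigma w(\tau)\to0$ and $\chi(w(\tau+\sigma))-\chi(w(\tau))\to0$, uniformly for $0\le\sigma\le J^2$.
Hence the average in~\eqref{eqjoint} equals
\[
\frac1T\int_0^T\chi(w(\tau))\,\Phi_{w(\tau)}(g_{\gamma(\tau)}\Delta_\vt)\dd\tau+o(1).
\]
Its absolute value is at most $\eta+O(1/L)+o(1)$.
Let $J\to\infty$, let $\eta\to0$ along a sequence, and let $\varphi$ run through a countable dense set.
We obtain~\eqref{eqjoint} for all $\varphi\in C_c(X)$, on one set of full measure.

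Now let $p<p'<d/r$ with $p'$ rational.
By Proposition~\ref{propmoment} and the Borel--Cantelli lemma, almost surely the averages of $\alpha^{p'}$ over $[0,T]$ remain bounded along every admissible path.
Let $\varphi\in C^p_\alpha(X)$ and $\eps>0$.
Since $\alpha$ is proper, $|\varphi|\le\eps\alpha^{p'}$ outside a compact set.
Since $\varphi$ is locally bounded and almost everywhere continuous, there are $\varphi_1,\varphi_2\in C_c(X)$ with
\[
|\varphi-\varphi_1|\le\varphi_2+\eps\alpha^{p'},\qquad\varphi_2\ge0,\qquad\int_X\varphi_2\dd\mu\le\eps .
\]
Apply~\eqref{eqjoint} to $\varphi_1$ and $\varphi_2$, and let $\eps\to0$.
This proves~\eqref{eqjoint} for $\varphi$, and $\chi=1$ gives Theorem~\ref{thmequi}. \qed

\section{Proof of Theorems~\ref{thmexc} and~\ref{thmschmidt}}

The exceptional weights come from single deep excursions into the cusp. Put
\[
H_p(\vt)=\Big\{w\in W:\ \limsup_{\tau\to\infty}\alpha(g_{\tau w}\Delta_\vt)^p/\tau=\infty\Big\}.
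\]

\begin{proposition}\label{prophigh}
Let $r\ge2$ and $d/r\le p<d$. For almost every $\vt$, the set $H_p(\vt)$ is residual in $W$ and has dimension at least $r-d/p$.
\end{proposition}

\begin{proof}
Take $V=\fa$, fix $w\in W$ and a small $\kappa>0$, and let $2r\le D\le\kappa T$ and $R\ge1$.
Let $\mathcal J$ be the set of sites within distance $D$ of $\{\tau w:|\tau|\le\kappa T\}$.
The number of $\bt\in\mathcal J$ with $\alpha(g_{\bt}\Lambda)\ge2R$ has $\mu$-mean $\asymp_\kappa TD^{r-1}R^{-d}$, by Lemma~\ref{lemtail}.
By Theorem~\ref{thminput}(a), its variance is at most a constant times its mean.
By the Cauchy--Schwarz inequality, it vanishes on a set of measure at most $(1+c_1TD^{r-1}R^{-d})^{-1}$, where $c_1=c_1(K,m,n,\kappa)>0$.

Put $L=2\max_{\mathcal J}\|\bt\|\asymp\kappa T$ and $E=\{\Lambda:\alpha(g_{\bt}\Lambda)<R\text{ for all }\bt\in\mathcal J\}$.
For large $T$ the number just considered vanishes on $E[L]$.
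If $\kappa$ is small in terms of $w$, Lemma~\ref{lemsets}(2) gives
\begin{equation}\label{eqhit}
\PP\Big(\max_{\bt\in\mathcal J}\alpha(g_{Tw+\bt}\Delta_\vt)<R\Big)\le\frac1{1+c_1TD^{r-1}R^{-d}}+O(1/T).
\end{equation}
Neither $\kappa$ nor $c_1$ depends on $\Omega$.
Each point $Tw+\bt$ has the form $\tau w'$ with $T/2\le\tau\le2T$ and $\|w'-w\|\ll D/T$.

Let $W'\subseteq W$ be open and non-empty, and let $b\in\Z_+$.
Take $w\in W'$, $D=\kappa T$ and $R=(3bT)^{1/p}$, with $\kappa$ so small that all the weights $w'$ lie in $W'$.
Since $r\ge d/p$, the right side of~\eqref{eqhit} stays below $1-c_2$ for large $T$, with $c_2>0$ independent of $\Omega$.
So the set of $\vt$ for which the complementary event occurs for infinitely many integers $T$ has relative measure at least $c_2$ in every cube.
By Lebesgue's density theorem it has full measure.
Letting $W'$ run through a countable base, we see that almost surely each open set
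\[
\{w'\in W:\ \alpha(g_{\tau w'}\Delta_\vt)^p>b\tau\text{ for some }\tau>b\}
\]
is dense.
The intersection of these sets is $H_p(\vt)$.

For the dimension, let $0<\sigma<r-d/p$, so that $\sigma<r-1$.
For each power $T$ of $2$ fix a finite $1/T$-net in $W$.
Call a point $w'$ of this net \emph{high} if $\alpha(g_{\tau w'}\Delta_\vt)^p\ge T\sqrt{\log T}$ for some $\tau\in[T/2,2T]$.
Take $D=T^{1-\sigma/(r-1)}$ and $R=(T\log T)^{1/p}$.
Then the right side of~\eqref{eqhit} is summable over $T$.
By the Borel--Cantelli lemma, \eqref{eqconj} and Fubini's theorem, for almost every $\vt$, almost every $w\in W$ lies within $O(T^{-\sigma/(r-1)})$ of a high point for all large $T$.

We now use the mass transference principle~\cite[Theorem 2]{bv}.
It implies that if $\delta_i\to0$ and the limsup of balls of radii $O(\delta_i^{\sigma/(r-1)})$ has full measure in an open subset of $\R^{r-1}$, then the limsup of the concentric balls of radii $\delta_i$ has dimension at least $\sigma$ in that subset.
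A weight lying in infinitely many of the $1/T$-balls about high points belongs to $H_p(\vt)$, by~\eqref{eqconj}.
So $\dim H_p(\vt)\ge\sigma$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thmexc}}
If $w\in H_p(\vt)$, the averages of $\alpha^p$ are unbounded by~\eqref{eqconj}, so $\Delta_\vt$ is not $(w,p)$-generic.
It remains to bound the dimension from above.

Let $p<p'<d$ and $\eps>0$.
For each power $T$ of $2$ take a $1/T$-net in $W_0$ with $O(T^{r-1})$ points.
For each point $w$ of the net, apply Proposition~\ref{propmoment} with $V=\R w$ and exponent $p'$.
The expected number of net points at which its inequality fails is $O(T^{r-d/p'+\eps})$.
Hence, almost surely, the limsup of the $1/T$-balls about these points has dimension at most $r-d/p'+\eps$.
For $w\in W_0$ outside this limsup, the averages of $\alpha^{p'}$ along $g_{\tau w}\Delta_\vt$ are bounded, by~\eqref{eqconj}.
By Theorem~\ref{thmequi}, $\Delta_\vt$ is $(w,0)$-generic.
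The approximation argument at the end of the previous section then shows that it is $(w,p)$-generic.
Let $p'\to p$ and $\eps\to0$. \qed

\subsection*{Proof of Theorem~\ref{thmschmidt}}
Let $F\subseteq K_S^d\smallsetminus\{0\}$ be a bounded Borel set with null boundary.
Then $\Lambda\mapsto\#(\Lambda\cap F)$ is almost everywhere continuous, and it lies in $C^1_\alpha(X)$ by Lemma~\ref{lemtail}.
Its integral is $|F|$, by the mean value theorem of Siegel and Weil~\cite{weil}; see~\cite[Theorem 3.1]{ag}.

For a moving weight $w$, let $F_\tau=g_{\gamma(\tau)}(E^w_{\tau+1,c}\smallsetminus E^w_{\tau,c})$ and $f(\tau)=\#(g_{\gamma(\tau)}\Delta_\vt\cap F_\tau)$.
As in~\cite{ksw,ag}, interchanging sum and integral gives
\begin{equation}\label{eqsandwich}
\int_0^{T-1}f(\tau)\dd\tau\le N^w_{T,c}(\Delta_\vt)\le\int_0^Tf(\tau)\dd\tau+N^w_{1,c}(\Delta_\vt).
\end{equation}
If $w$ is constant, then $F_\tau=E^w_{1,c}$, and the same inequalities hold with the directions restricted to $\mathcal A$ and $\mathcal B$.
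So for constant weights, $(w,1)$-genericity implies~\eqref{eqcount} and~\eqref{eqspiral}.

Suppose that $s=1$.
Then $d/r=d/(d-1)>1$, so~\eqref{eqjoint} holds with $p=1$.
This proves (1) for constant weights.
Now let $w$ be slowly varying with values in $W_0$, and let $0<\eps<1/2$.
The set $F_\tau$ is determined by the values of $\gamma(\tau+h)-\gamma(\tau)$ for $|h|\le1+|\log c|$.
So if $\tau$ is large and $w(\tau)$ is close enough to $w'\in W_0$, then $F^-\subseteq F_\tau\subseteq F^+$, where
\[
F^\pm=\{(x,y):\ \|x\|_{w'}\|y\|_{w'}<ce^{\pm\eps},\ e^{\mp\eps}\le\|y\|_{w'}<e^{1\pm\eps}\}.
\]
Both sets have volume $V_dc(1+O(\eps))$.
Apply~\eqref{eqjoint} to their counting functions, with $\chi$ running through a sufficiently fine finite partition of unity on $W_0$.
Letting $\eps\to0$, we get $T^{-1}\int_0^Tf\to V_dc$, and~\eqref{eqsandwich} gives~\eqref{eqcount}.

Suppose that $s\ge2$.
Then $r-d=(d-1)(s-1)-1\ge0$, so Theorem~\ref{thmexc} applies with $p=1$ and gives the upper bound in (2).
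Let $w\in H_1(\vt)$ and $c>0$.
By Lemma~\ref{lemtail}, the lattice $\Delta_\vt$ has $\gg_{w,c}\alpha(g_{Tw}\Delta_\vt)$ points with $\|x\|_w<ce^{-T}$ and $\|y\|_w<e^T$.
All of them lie in $E^w_{T,c}$, except for a bounded number with $\|y\|_w<1$.
Hence $\limsup N^w_{T,c}(\Delta_\vt)/T=\infty$, and Proposition~\ref{prophigh} completes the proof. \qed

\section{Proof of Theorem~\ref{thmkh}}

In this section $K=\Q$, $d\ge3$, and $\Omega$ is a unit cube.
Fix $c>0$, $0<\eps<1$ and $w_0\in W$, and put
\[
\lambda=2^{d-1}c/\zeta(d).
\]
Let $W_0\subseteq W$ be the closed ball of radius $\eta$ about $w_0$, where $\eta$ is small in terms of $c,\eps,w_0$.
The constants $A_1,A,h_0,h_1$ below do not depend on $\eta$.
Implied constants, and the meaning of `large', may depend on $\eta$, but are uniform in $w\in W_0$.

\subsection{Conditional moments}

For large integers $\tau$, weights $w\in W_0$ and $i\in\{-1,0,1,2,3\}$, put
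\[
D^i_\tau(w)=\Big\{(x,y):\ \|x\|_w\|y\|_w<\frac c\tau e^{i/\tau},\ \ \tau-\frac i\tau\le\log\|y\|_w<\tau+1+\frac i\tau\Big\}.
\]
Its volume is $2^dc/\tau+O(\tau^{-2})$.
Let $Y^i_\tau(w)$ be the set of lattices which have a primitive vector in $D^i_\tau(w)$.

There is $A_1$ with the following property.
If $\eta\le\theta\le1$, $T$ is large, $T\le\tau\le(1+\theta)T$ and $i\le2$, then
\begin{equation}\label{eqstable}
\big(g_{Tw_0}Y^i_\tau(w)\big)[A_1\theta T]\subseteq g_{Tw_0}Y^{i+1}_\tau(w).
\end{equation}
Indeed, choose $A_1$ so that $\|\tau w-Tw_0\|\le A_1\theta T/2$.
Conjugation by $g_{\tau w-Tw_0}$ then maps $B(e^{-A_1\theta T})$ into $B(e^{-A_1\theta T/2})$.
On the other hand, $g_{\tau w}D^i_\tau(w)$ is uniformly bounded, and its distance from the complement of $g_{\tau w}D^{i+1}_\tau(w)$ is $\gg\tau^{-2}$.

For $T\ge0$, partition $\Omega$ into dyadic boxes whose side in the coordinate $\vt_{ij}$ is the largest power of $2$ not exceeding $e^{-T(w_{0,i}-w_{0,m+j})}$.
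These partitions generate an increasing family of $\sigma$-algebras $\cF_T$.
Let $A$ be a large integer.
Define $\xi_\tau(w):\Omega\to\{0,1\}$ to be $1$ at $\vt$ if $\Delta_{\vt^*}\in Y^1_\tau(w)$, where $\vt^*$ is the centre of the box of $\cF_{(1+A\eta)\tau}$ containing $\vt$.
If $A$ is large in terms of $A_1$ and $w_0$, then $g_{\tau w_0}u(\vt-\vt^*)g_{-\tau w_0}\in B(e^{-A_1\eta\tau})$.
So~\eqref{eqstable} gives
\begin{equation}\label{eqxi}
\one_{Y^0_\tau(w)}(\Delta_\vt)\le\xi_\tau(w)\le\one_{Y^2_\tau(w)}(\Delta_\vt).
\end{equation}

\begin{lemma}\label{lemcond}
The integer $A$ can be chosen so that the following holds.
Let $\eta\le\theta\le1/(2A)$, let $T$ be large, and let $f:\Omega\to[0,1]$ be $\cF_{(1-A\theta)T}$-measurable.
For $\tau,\tau'\in[T,(1+\theta)T]$ and $w,w'\in W_0$, up to additive errors $O(e^{-T^{1/3}})$,
\begin{align*}
\EE\big(f\xi_\tau(w)\big)&=\Big(\frac\lambda\tau+O(T^{-2})\Big)\EE f,\\
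\EE\big(f\xi_\tau(w)\xi_{\tau'}(w')\big)&\le\Big(\frac{\lambda^2}{\tau\tau'}+O(T^{-3})+|D^3_\tau(w)\cap D^3_{\tau'}(w')|\Big)\EE f .
\end{align*}
\end{lemma}

\begin{proof}
Put $T'=(1-A\theta)T$ and $L=A_1\theta T$.
Call a box $Q$ of $\cF_{T'}$ \emph{good} if it contains a point $\vt_Q$ for which $\Lambda_Q=g_{T'w_0}\Delta_{\vt_Q}$ has injectivity radius at least $e^{-\sqrt T}$.
By Theorem~\ref{thminput}(d), the other boxes have total measure $O(e^{-\delta\sqrt T})$.

As $\vt$ ranges over a good box $Q$, we have $g_{Tw_0}\Delta_\vt=g_{A\theta Tw_0}u(\vt')\Lambda_Q$, where $\vt'$ is uniformly distributed in a box containing $0$ with sides between $1/2$ and $1$.
Apply Theorem~\ref{thminput}(c) with the weight $w_0$, smoothing as in the proof of Lemma~\ref{lemsets}(2).
If $A$ is large in terms of $A_1$ and $w_0$, we obtain
\[
\PP(g_{Tw_0}\Delta_\vt\in E\mid Q)\le\mu(E[L])+O(e^{-L})
\]
for all Borel sets $E$.
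Use this for the $g_{Tw_0}$-translates of $Y^2_\tau(w)$, of the complement of $Y^0_\tau(w)$, and of $Y^2_\tau(w)\cap Y^2_{\tau'}(w')$.
By~\eqref{eqstable} and~\eqref{eqxi}, up to errors $O(e^{-L})$,
\begin{gather*}
\mu(Y^{-1}_\tau(w))\le\EE(\xi_\tau(w)\mid Q)\le\mu(Y^3_\tau(w)),\\
\EE(\xi_\tau(w)\xi_{\tau'}(w')\mid Q)\le\mu\big(Y^3_\tau(w)\cap Y^3_{\tau'}(w')\big).
\end{gather*}

For a symmetric Borel set $D$, let $n_D(\Lambda)$ be half the number of primitive vectors of $\Lambda$ in $D$.
Since $d\ge3$, the formulas of Siegel and Rogers~\cite{rogers} read
\[
\int_Xn_D\dd\mu=\frac{|D|}{2\zeta(d)},\qquad\int_Xn_Dn_{D'}\dd\mu=\frac{|D||D'|}{4\zeta(d)^2}+\frac{|D\cap D'|}{2\zeta(d)} .
\]
Combine these with $n_D-n_D(n_D-1)\le\one_{\{n_D\ge1\}}\le n_D$, and sum over $Q$.
\end{proof}

We now group the times into blocks. Put
\[
T_j=e^{\eta j},\qquad Z_j(w)=\sum_{T_j\le\tau<T_{j+1}}\xi_\tau(w),\qquad\beta=\lambda\eta .
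\]
Then $Z_j(w)$ is $\cF_{T_{j+A+1}}$-measurable.
For an integer $h\ge0$ put $b(h)=h+4A(h+1)$.
We write $\epsilon_j$ for any quantity which is $O(\exp(-T_j^{1/4}))$.

\begin{lemma}\label{lemblocks}
Let $\eta$ be small in terms of $h$, let $j$ be large, and let $f:\Omega\to[0,1]$ be $\cF_{T_{j-b(h)}}$-measurable. For $w,w'\in W_0$ and $j-h\le i<j$,
\begin{gather}
\EE\big(fZ_j(w)\big)=\big(\beta+O(T_j^{-1})\big)\EE f+\epsilon_j,\label{eqZ1}\\
\max\Big\{\EE\big(fZ_j(w)(Z_j(w)-1)\big),\ \EE\big(fZ_i(w)Z_j(w)\big)\Big\}\le2\beta^2\,\EE f+\epsilon_j,\label{eqZ2}\\
\EE\big(f(Z_j(w)-\beta)(Z_j(w')-\beta)\big)\le O\big(T_j^{-1}+\one_{\{\|w-w'\|\le(\log T_j)^2/T_j\}}\big)\EE f+\epsilon_j .\label{eqZ3}
\end{gather}
When $h=0$, the second entry in~\eqref{eqZ2} is omitted.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemcond} with $T=T_{j-h}$ and $\theta=2(h+1)\eta$.
For small $\eta$ we have $(1+\theta)T\ge T_{j+1}$ and $(1-A\theta)T\ge T_{j-b(h)}$.
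The sum of $\lambda/\tau$ over a block is $\beta+O(1/T_j)$.
This gives~\eqref{eqZ1}, and it remains to sum the volumes $|D^3_\tau(w)\cap D^3_{\tau'}(w')|$.

If $w=w'$ and $\tau\ne\tau'$, the volume is zero unless $|\tau-\tau'|=1$, in which case it is $O(T_j^{-2})$.
This gives~\eqref{eqZ2}.

For arbitrary $w,w'$ the sum of the volumes is $O(1)$, because no point lies in more than two of the sets $D^3_{\tau'}(w')$.
Moreover $D^3_\tau(w)$ lies in the image of a fixed cube under $g_{-\tau w}$.
So each volume is $O(e^{-\delta\|\tau w-\tau'w'\|})$ for some $\delta>0$.
Applying $\omega$ gives $|\tau-\tau'|\ll\|\tau w-\tau'w'\|$, and hence $T_j\|w-w'\|\ll\|\tau w-\tau'w'\|$.
Thus the sum is $O(1/T_j)$ when $\|w-w'\|>(\log T_j)^2/T_j$.
Together with~\eqref{eqZ1}, this proves~\eqref{eqZ3}.
\end{proof}

Put $h_0=A+1+b(0)$ and $h_1=A+1+b(h_0)$.
For a large integer $j_0$, define the random sets of surviving weights
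\[
\Sigma_j=\{w\in W_0:\ Z_i(w)=0\text{ for }j_0\le i\le j\},
\]
with $\Sigma_j=W_0$ for $j<j_0$.
Functions of $\Sigma_{j-h_0}$ may be used as $f$ in Lemma~\ref{lemblocks} with $h=0$.
Functions of $\Sigma_{j-h_1}$ may be used with $h=h_0$.

\subsection{The upper bound}

\begin{proposition}\label{propupper}
Almost surely, the set $\{w\in W:\cL_w(\Delta_\vt)>c\}$ is empty if $\lambda>d-2$, and has dimension at most $d-2-\lambda$ otherwise.
\end{proposition}

\begin{proof}
Fix $w\in W_0$, and write $Z_i=Z_i(w)$, $I_j=\one_{\{w\in\Sigma_j\}}$ and $P_j=\EE I_j$.
Pointwise we have
\[
I_{j-1}-I_j=I_{j-1}\one_{\{Z_j\ge1\}}\ge I_{j-h_0}\big(Z_j-Z_j(Z_j-1)\big)-I_{j-h_1}\sum_{j-h_0<i<j}Z_iZ_j .
\]
Take expectations, and use~\eqref{eqZ1}, \eqref{eqZ2} and $P_{j-1}\le P_{j-h_0}\le P_{j-h_1}$.
For large $j$ this gives
\[
P_j\le(1-\beta)P_{j-1}+(2h_0+3)\beta^2P_{j-h_1}+\epsilon_j .
\]
Put $\varkappa=1-(1-\eps)\beta$.
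Since $h_0$ and $h_1$ do not depend on $\eta$, for small $\eta$ we have
\[
(1-\beta)\varkappa^{-1}+(2h_0+3)\beta^2\varkappa^{-h_1}<1 .
\]
Also $\epsilon_j=o(\varkappa^j)$.
By induction, uniformly in $w\in W_0$,
\begin{equation}\label{eqvoid}
\PP(w\in\Sigma_j)\ll_{j_0}\varkappa^j\le T_j^{-(1-\eps)\lambda}.
\end{equation}

Suppose that $w'\in W_0$ and $\cL_{w'}(\Delta_\vt)>c$.
We claim that there are $j_0$ and a rational $\delta>0$ such that, for every $j$, the set $\Sigma_j$ contains all $w\in W_0$ with $\|w-w'\|\le\delta/T_j$.
Indeed, suppose that $\xi_\tau(w)=1$ for such a $w$ and some $T_{j_0}\le\tau<T_{j+1}$.
By~\eqref{eqxi}, $\Delta_\vt$ has a point $(x,y)$ in $D^2_\tau(w)$.
Replacing $w$ by $w'$ multiplies the logarithms of the two quasi-norms by $1+O(\delta/T_j)$.
So $\|y\|_{w'}=e^{O(\delta)}\|y\|_w$ and $\|x\|_{w'}\le e^{O(\delta)+2/\tau}c/(\tau\|y\|_w)$.
Hence
\[
\|x\|_{w'}\|y\|_{w'}\log\|y\|_{w'}\le c\big(1+O(\delta+1/\tau)\big),
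\]
which is impossible for small $\delta$ and large $j_0$.

For each of the countably many pairs $(j_0,\delta)$ and each $j$, take a $\delta/T_j$-net in $W_0$ with $O_\delta(T_j^{d-2})$ points.
By~\eqref{eqvoid}, the expected number of its points in $\Sigma_j$ is $O(T_j^{d-2-(1-\eps)\lambda})$.
For every $j$, the $\delta/T_j$-balls about these points cover all the weights $w'$ belonging to the pair $(j_0,\delta)$.
So, almost surely, $\{w'\in W_0:\cL_{w'}(\Delta_\vt)>c\}$ is empty if $d-2-(1-\eps)\lambda<0$, and has dimension at most $d-2-(1-\eps)\lambda$ otherwise.
For fixed $\eps$, countably many balls $W_0$ cover $W$.
Let $\eps\to0$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{proplower}
Let $F\subseteq W$ be compact, with $\dim F>\lambda$. For almost every $\vt$ there is $w\in F$ with $\cL_w(\Delta_\vt)\ge c$.
\end{proposition}

\begin{proof}
Choose $\eps$ and $\sigma$ with $\lambda'=(1+3\eps)\lambda<\sigma<\dim F$.
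Finitely many of the balls $W_0$ cover $F$, so for one of them $\dim(F\cap W_0)>\sigma$.
By Frostman's lemma, there is a probability measure $\fm$ on $F\cap W_0$ which gives mass $O(\delta^\sigma)$ to every ball of radius $\delta$.
Put
\[
\fm_j=\fm(\Sigma_j),\qquad U_j=\int_{\Sigma_{j-h_0}}Z_j(w)\dd\fm(w),
\]
so that $\fm_j\ge\fm_{j-1}-U_j$.
Let $\mathcal G_j$ be the event $\fm_{j-h_0}\ge T_j^{-\lambda'}$.
Apply~\eqref{eqZ3} with
\[
f=T_j^{-2\lambda'}\fm_{j-h_0}^{-2}\,\one_{\mathcal G_j}\one_{\{w,w'\in\Sigma_{j-h_0}\}},
\]
and integrate with respect to $\fm\times\fm$.
We obtain
\[
\EE\Big(\one_{\mathcal G_j}\Big(\frac{U_j}{\fm_{j-h_0}}-\beta\Big)^2\Big)\ll T_j^{-1}+T_j^{\lambda'-\sigma}(\log T_j)^{2\sigma},
\]
with a constant independent of $j_0$.
The right side is summable in $j$.
By Chebyshev's inequality, the following holds with probability tending to $1$ as $j_0\to\infty$:
\begin{equation}\label{eqgood}
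U_j\le(1+\eps)\beta\,\fm_{j-h_0}\quad\text{for every }j\ge j_0\text{ for which }\mathcal G_j\text{ occurs.}
\end{equation}
So almost every $\vt$ satisfies~\eqref{eqgood} for some $j_0$.

Put $\varkappa=1-(1+2\eps)\beta$.
For small $\eta$ we have $\varkappa\ge e^{-\lambda'\eta}$ and $(1+\eps)\varkappa^{-h_0}\le1+2\eps$.
We claim that~\eqref{eqgood} implies $\fm_j\ge\varkappa\fm_{j-1}$ for all $j$.
This is clear for $j<j_0$, where $\fm_j=1$.
Assume it for all indices less than $j$.
Then $\fm_{j-h_0}\ge\varkappa^j\ge T_j^{-\lambda'}$, so $\mathcal G_j$ occurs.
Also $\fm_{j-h_0}\le\varkappa^{-h_0}\fm_{j-1}$.
Therefore $U_j\le(1+2\eps)\beta\fm_{j-1}$, which proves the claim.

In particular there is $w_j\in F\cap\Sigma_j$ for every $j$.
By~\eqref{eqxi}, every primitive $(x,y)\in\Delta_\vt$ with $T_{j_0}+1<\log\|y\|_{w_j}<T_j$ satisfies $\|x\|_{w_j}\|y\|_{w_j}\log\|y\|_{w_j}\ge c$.
Let $w\in F$ be a limit point of the $w_j$.
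Then
\[
\|x\|_w\|y\|_w\log\|y\|_w\ge c
\]
for all primitive vectors with $\log\|y\|_w>T_{j_0}+1$, and hence for their non-zero multiples.
For almost every $\vt$, no point of $\Delta_\vt$ has $x=0$ and $y\ne0$.
Then $\|x\|_w$ is bounded below on the non-zero multiples of the remaining primitive vectors with $y\ne0$, so these do not affect the lower limit.
Thus $\cL_w(\Delta_\vt)\ge c$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thmkh}}
Let $c<c_d$, that is, $\lambda<d-2$, and let $0<\sigma<d-2-\lambda$.
Take a closed cube in $W$.
Keep each of its dyadic subcubes independently with probability $2^{-\sigma}$, and let $F$ be the resulting limit set.
With positive probability $\dim F=d-2-\sigma>\lambda$; see~\cite{hawkes} or~\cite[Chapter 3]{bp}.
On the other hand, $F$ meets a given ball of radius $\delta$ with probability $O(\delta^\sigma)$.
So it almost surely misses any given set of dimension less than $\sigma$.

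The event that $F$ meets $\{w:\cL_w(\Delta_\vt)\ge c\}$ is the projection of a Borel set, and hence is measurable in $(\vt,F)$.
By Proposition~\ref{proplower} and Fubini's theorem, for almost every $\vt$ it has positive probability in $F$.
Letting $\sigma$ increase, we get
\[
\dim\{w\in W:\cL_w(\Delta_\vt)\ge c\}\ge d-2-\lambda\quad\text{almost surely.}
\]
Use this and Proposition~\ref{propupper} for all rational $c$.
Since the sets are monotone in $c$, both assertions of the theorem follow. \qed

\section{Proof of Theorem~\ref{thmbdd}}

We return to arbitrary $K$ and use the notation of \S\ref{ssislands}, with $V=\fa$.
Let $L$ be large in terms of $K,m,n,\eps$.
By Lemma~\ref{lemtail} there is $R_0$ such that $E=\{\alpha\ge R_0\}$ satisfies $\mu(E[2L])\le L^{-4r-5}$.

For a site $\bt\in\R_{\ge0}W_0$, let $j(\bt)$ be the least $j$ with $L^{2^j}\ge\|\bt\|^{r+1}$.
Then $j(\bt)\ll\log\log\|\bt\|$, so for large $\|\bt\|$
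\begin{equation}\label{eqsize}
\log L_{j(\bt)}\ll\log\log\|\bt\|\cdot\log\log\log\|\bt\| .
\end{equation}
Lemmas~\ref{lemsets}(2) and~\ref{lemlevels} give $\PP(g_{\bt}\Delta_\vt\in E_{j(\bt)})\ll\|\bt\|^{-r-1}$, which is summable.
So for almost every $\vt$ there is $T_0$ with the following property: every site $\bt\in[T_0,\infty)\cdot W_0$ with $g_{\bt}\Delta_\vt\in E$ has level less than $j(\bt)$.
Call these sites \emph{obstacles}.
From now on an island means the set of obstacles in an island, when this set is not empty.

The rest of the proof is deterministic.
Letting $W_0$ run through an exhaustion of $W$, we may assume that $w_0$ lies in its interior.
We may also assume that $T_0$ is as large as we wish.
Since $r\ge2$, there is a unit vector $\bm e\in\ker\omega$.
We move the ray $\tau w_0$ in the direction $\bm e$, treating the largest islands first.
Fix a smooth $\chi:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$.
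The constants $\kappa$ and $b$ below are respectively small and large in terms of $K,m,n$ only.

Fix $J\ge1$ and put $\gamma_J(\tau)=\tau w_0$.
Suppose that $\gamma_{j+1}$ has been defined, with $\omega(\gamma_{j+1}(\tau))=\tau$ and $\|\gamma_{j+1}'-w_0\|\le1$.
For each island $I$ of level $j$ which comes within distance $L_j$ of this curve, choose $\tau_I$ such that $\gamma_{j+1}(\tau_I)$ is within distance $L_j$ of $I$.
Put
\[
\gamma_j(\tau)=\gamma_{j+1}(\tau)+bL_j\sum_I\chi\Big(\frac{\tau-\tau_I}{\kappa L_{j+1}}\Big)\bm e .
\]
On the support of the term belonging to $I$, both curves stay within distance $L_{j+1}/3$ of $I$.
So these supports are disjoint, and on each of them $\gamma_j$ is far from all other islands of level $j$.
Consequently, for each $\ell\ge1$ the $\ell$-th derivative of $\gamma_j-\gamma_{j+1}$ is $O_\ell(L_j/L_{j+1})$.
By~\eqref{eqsum} the construction can be continued down to $j=0$, and for large $L$
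\begin{equation}\label{eqderiv}
\|\gamma_0'-w_0\|+\|\gamma_0''\|\le\eps .
\end{equation}

We claim that $\gamma_j$ stays at distance more than $L_j$ from every island $I$ of level $j$.
If $I$ was not selected, this follows from what has just been said.
Suppose that $I$ was selected and that $\gamma_j(\tau)$ is within distance $L_j$ of $I$.
Then
\[
\|\gamma_j(\tau)-\gamma_{j+1}(\tau_I)\|\le(3A_2+2)L_j .
\]
Applying $\omega$ gives $|\tau-\tau_I|\ll L_j$.
Hence $\|\gamma_{j+1}(\tau)-\gamma_{j+1}(\tau_I)\|\ll L_j$, and so $\|\gamma_j(\tau)-\gamma_{j+1}(\tau)\|\ll L_j$, with constants independent of $b$.
But for large $L$ the cut-off $\chi$ equals $1$ at such a $\tau$, so this last distance is $bL_j$.
This is a contradiction for large $b$.

The later modifications move the curve by at most $b\sum_{i<j}L_i\le L_j/2$.
So $\gamma_0$ stays at distance at least $L/2>r$ from all obstacles of level less than $J$.

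If the curve is modified at time $\tau$ at stage $j$, there is an obstacle $\bt$ of level $j$ with $|\omega(\bt)-\tau|\ll L_{j+1}\le L_{j(\bt)}$.
By~\eqref{eqsize}, this forces $\tau\ge T_0/2$ and $\|\bt\|\asymp\tau$.
Using~\eqref{eqsize} again, we find that $\gamma_0(0)=0$ and
\[
\|\gamma_0(\tau)-\tau w_0\|\ll e^{(\log\log\tau)^2},
\]
uniformly in $J$.

Let $J\to\infty$.
By the Arzel\`a--Ascoli theorem, a subsequence of the curves $\gamma_0$ converges locally uniformly, with all derivatives, to a smooth curve $\gamma$.
It satisfies the same bounds and stays at distance more than $r$ from all obstacles.
By~\eqref{eqderiv}, $w=\gamma'$ is a moving weight, and $\gamma$ is its path.
For large $\tau$, a site nearest to $\gamma(\tau)$ lies in $[T_0,\infty)\cdot W_0$ and is not an obstacle.
By~\eqref{eqconj}, $\alpha(g_{\gamma(\tau)}\Delta_\vt)\le R$, where $R$ is a multiple of $R_0$ depending only on $K,m,n$.

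Finally, let $a>0$ be a lower bound for all $|w_{i,v}(\tau)|$.
Suppose that $(x,y)\in\Delta_\vt$ satisfies $\|x\|_w\|y\|_w<c<1$, with $\|y\|_w$ large.
Define $\tau$ by $e^\tau=\|y\|_w/\sqrt c$.
Then all coordinates of $g_{\gamma(\tau)}(x,y)$ have absolute value at most $c^{a/2}$.
For small $c$ this contradicts $\alpha(g_{\gamma(\tau)}\Delta_\vt)\le R$. \qed

\subsection*{Remark}
For $K=\Q$, the displacement in Theorem~\ref{thmbdd} cannot be made $o(\log\tau)$.
Indeed, Theorem~\ref{thmkh} shows that almost surely, for every $w_0$, the quantity $\alpha(g_{\tau w_0}\Delta_\vt)$ exceeds a positive power of $\tau$ for arbitrarily large $\tau$, and~\eqref{eqconj} applies.
We do not know whether $O(\log\tau)$ can be achieved.
Our argument also does not decide whether the supremum in Theorem~\ref{thmkh} is attained.

\end{document}
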